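\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Question}[theorem]{The Basic Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
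\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Abar}{\overline{\mathscr{A}}}
\newcommand{\Tbar}{\overline{\mathscr{T}}}
\newcommand{\AP}{\overline{\mathscr{AP}}}
\newcommand{\gp}{\mathrm{gp}}

\title[Olsson's Compactification and Stable Pairs]{Olsson's Compactification and Stable Pairs over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Zhu characterized the families on Olsson's compactification of the moduli of polarized abelian varieties in terms of the theta group and stable pairs, over a complete normal local base on which the degree $d$ is invertible. We prove such a characterization over every normal Noetherian base, in all characteristics. Zhu's locally defined divisors are replaced by one divisor $R\in|\cL^N|$, defined on the whole moduli stack over $\Z$. A family belongs to Olsson's compactification if and only if its theta group extends, if and only if $R$ extends to a stable divisor. Both conditions can be tested in codimension one. As a consequence, Olsson's compactification is, up to normalization, a moduli space of stable pairs over $\Z$. In general one has to pass to a multiple of $\cL$: for $d=2$ and $g\geqslant 3$ there is not even a finitely multivalued choice of a stable divisor in $|\cL|$.
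\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{1}
\subsection{Results and Motivations}
This paper is about the following problem.

\begin{Question}\label{question}
Can one attach a divisor to every polarized abelian variety, by a single rule valid in all characteristics, so that the stable limits of the resulting pairs are the canonical limits of the polarized varieties?
\end{Question}

The canonical limits are those of Olsson's compactification $\Abar_{g,d}$ \cite{Ols}. The stable limits are those of Alexeev's stack $\AP_{g,d}$ of stable semiabelic pairs \cite{Ale}. Both stacks are defined over $\Z$. For $d=1$ the theta divisor answers Question~\ref{question}. For $d>1$ no member of the linear system is distinguished, and different members have different stable limits. In the introduction of \cite{Ale}, Alexeev suggests selecting some of the pairs so as to obtain a space that is finite over the moduli of polarized abelian varieties.

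\begin{example}
In characteristic different from $3$, the canonical limit of the cubics $t(x^3+y^3+z^3)+xyz=0$ is a triangle. A line section has the triangle as its stable limit only if the limiting line misses the three vertices. The nine flexes, on the other hand, involve no choice, and they specialize to three smooth points on each side. They form a divisor in $|\cO(3)|$ and not in $|\cO(1)|$.
\end{example}

Two answers are known when $d$ is invertible. The first is the main theorem of Zhu \cite[Theorem 1.3]{Zhu}. There the base is a complete normal local scheme over $\Z[1/d,\zeta]$, for a suitable root of unity $\zeta$, and the local monodromy defines a set of \emph{balanced} divisors in $|\cL|$. A family is canonical if and only if a finite theta group extends over the base and a balanced divisor gives a stable pair. The balanced divisors depend on the cusp, and Zhu observes that they do not globalize. The second answer is due to Nakamura. He compactifies the moduli space with Heisenberg level structure over $\Z[1/d,\zeta_d]$ \cite{Nak10}, and maps it injectively to Alexeev's space by means of a general vector of the Schr\"odinger representation (see \cite{Nak14}). Both constructions use that the kernel $K(\cL)$ of the polarization is \'etale.

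We answer Question~\ref{question} over $\Z$. Olsson's families live on a gerbe $\Tbar_{g,d}$ over $\Abar_{g,d}$, whose objects are polarized stable semiabelic schemes with log structures. We call a family \emph{canonical} if it underlies such an object; the AN families of \cite{Zhu} are of this kind. Our main result is proved in Sect.~\ref{4.1}.

\begin{theorem}\label{main}
Let $g,d\geqslant 1$. There are an integer $N\geqslant1$ and a rule assigning to every polarized abelian torsor $(\cX,A,\cL)$ of dimension $g$ and degree $d$, over any scheme, a relative Cartier divisor $R\in|\cL^N|$, compatibly with isomorphisms and base change, with the following property.

Let $S$ be a normal integral Noetherian scheme with generic point $\eta$. Let $(\cX,G,\cL)$ be a polarized stable semiabelic scheme over $S$, of dimension $g$ and degree $d$, with abelian generic fiber. Then the following are equivalent.
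\begin{itemize}
\item[a)] The family is canonical.
\item[b)] The action of $K(\cL_\eta)$ extends to an action on $\cX$ of a finite flat $S$-group scheme that preserves $\cL$ locally on the base.
\item[c)] $R_\eta$ extends to a divisor $R\in|\cL^N|$ such that $(\cX,G,R)$ is a stable pair.
\item[d)] Over the local ring of each point of codimension one in $S$, one of b), c) holds.
\end{itemize}
The object of $\Tbar_{g,d}(S)$ in a) is unique up to a unique isomorphism.
\end{theorem}

Thus the polarization may be inseparable, no roots of unity are needed, and the base need not be local or complete. The divisor is global and single valued. The two conditions that are imposed together in \cite{Zhu} become separate criteria (see also Remark~\ref{balanced}).

Since $R$ is global, we can compare the compactifications themselves. Let $\sM$ be the rigidification of $\Tbar_{g,d}$ by the scalar automorphisms of $\cL$. It carries the universal family and has the same coarse space as $\Abar_{g,d}$. Let $\sM^\nu$ be its normalization.

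\begin{theorem}\label{second}
The pair $(\cX,R)$ defines a finite morphism $\Phi:\sM^\nu\to\AP_{g,dN^g}$ over $\Z$, which is the normalization of its image.
\end{theorem}

One would like to stay in $|\cL|$, as Zhu and Nakamura do, at the price of a finite cover of the moduli space. Over $\Z$ this cannot be done.

\begin{theorem}\label{third}
Let $g\geqslant3$ and $d=2$. The bundle $|\cL|$ over $\sM\otimes\Z_{(2)}$ has no closed substack that consists of stable divisors and is finite and surjective over $\sM\otimes\Z_{(2)}$.
\end{theorem}

The divisor $R$ is cut out by a polynomial in explicit determinants of theta functions. The polynomial is chosen once for each $(g,d)$ by an existence argument. So $R$ is not unique, and we give no bound for $N$. We make no assertion about nonnormal bases in Theorem~\ref{main}, nor about other values of $(g,d)$ in Theorem~\ref{third}.

Several ideas come from earlier work. Compactifying by a distinguished divisor in a multiple of the polarization is the method of Alexeev and Engel for K3 surfaces \cite{AE}. Birkar \cite{Bir} studies such rules in general in characteristic zero, and constructs jet divisors on general abelian surfaces of certain degrees. The use of values of theta functions at torsion points to generate line bundles on a degenerating family goes back to Mumford and Moret-Bailly \cite{MB85}. Lemma~\ref{finite} is close to the quasi-finiteness lemma in \cite[Sect.~3.3]{Zhu}, and its averaging step is that of \cite[Sect.~2.3]{Zhu}. Theorem~\ref{third} uses Moret-Bailly's pencil of supersingular surfaces \cite{MB81}.

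\subsection{Outline of the Paper}
Sect.~\ref{2} proves the theta group criterion (Theorem~\ref{criterion}). We first show that forgetting Olsson's log structure loses only a finite amount of information, and then study families over a discrete valuation ring. Sect.~\ref{3} constructs $R$. Translation by a torsion point may create poles along the boundary, but in that case certain theta constants vanish, and a fixed power of them cancels the poles (Proposition~\ref{estimate}). The three theorems above are proved in Sect.~\ref{4}.

\subsection{Conventions and Notations}
A \emph{family} $(\cX,G,\cL)$ over $S$ is a polarized stable semiabelic scheme $\pi:\cX\to S$ of dimension $g$ and degree $d$ in the sense of \cite[1.1.14]{Ale}. So $\cX$ is flat and projective with reduced connected fibers, the semiabelian scheme $G$ acts with finitely many orbits on each geometric fiber, and $\cL$ is relatively ample with $h^0=d$. If $G$ is abelian, the family is a \emph{polarized abelian torsor}. We write $\lambda$ for its polarization and $K(\cL)=\ker\lambda$, a finite flat group scheme of rank $d^2$.

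We put $V=\pi_*\cL$, and $|\cL^j|$ is the bundle of lines in $\pi_*\cL^j$. A section of $\cL^j$, or its divisor, is \emph{stable} if it vanishes identically on no orbit of any geometric fiber. A family with a stable divisor is a \emph{stable pair}. DVR stands for discrete valuation ring. A normal Noetherian local domain that is not a field is the intersection of the DVRs of its fraction field that dominate it.

\section{The Canonical Families}\label{2}
\subsection{The Two Moduli Stacks}\label{2.1}
We use the following results.

\begin{theorem}[{\cite[Sect.~5.4, Theorems 5.7.1 and 5.10.1]{Ale}}]\label{alexeev}
For a family and $j>0$, the sheaf $\pi_*\cL^j$ is locally free and commutes with base change. Every geometric fiber has a stable divisor in $|\cL|$. An abelian torsor with an ample effective divisor over the fraction field of a complete DVR extends to a stable pair after a finite extension, and the extension is unique. The stack $\AP_{g,d}$, which contains these limits, is algebraic of finite type over $\Z$ and has finite diagonal.
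\end{theorem}

\begin{theorem}[{\cite[Chap.~5]{Ols}}]\label{olsson}
The stack $\Tbar_{g,d}$ is algebraic of finite type over $\Z$. The polarized abelian torsors, with trivial log structures, form a dense open substack. The theta group extends over $\Tbar_{g,d}$ to a group of automorphisms that is a central extension of a finite flat group scheme $K$ of rank $d^2$ by $\mathbb{G}_m$. The rigidification $\Abar_{g,d}$ by this group is proper over $\Z$, with finite diagonal.
\end{theorem}

So $\sM\to\Abar_{g,d}$ is a gerbe with relative inertia $K$, and $\sM$ is also proper with finite diagonal.

We recall the geometric points of $\Tbar_{g,d}$. They are the saturated standard constructions of \cite[Sect.~5.2]{Ols}, which we describe as in \cite[Sects.~3.1, 3.2]{Zhu}. Let $k$ be algebraically closed. Let $G=\spec_B\bigoplus_{\alpha\in\Lambda}\cO_\alpha$ be an extension of an abelian variety $B$ by a torus $T$ with character lattice $\Lambda$. Let $\cM$ be ample on $B$, and let $\sP$ be the Delaunay paving of $\Lambda_{\mathbf R}$ for a positive definite form. Let $\mathbb S\subset\Z\oplus\Lambda$ be the monoid of lattice points in the cone over $\{1\}\times\Lambda_{\mathbf R}$. For $\xi=(j,\alpha)$ put $\cM_\xi=\cM^j\otimes\cO_\alpha$, and define
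\[
\widetilde X=\proj_B\bigoplus_{\xi\in\mathbb S}\cM_\xi .
\]
The product of $\cM_\xi$ and $\cM_{\xi'}$ is the natural one if $\xi,\xi'$ lie in the cone over a common cell, and is zero otherwise. A sublattice $Y\subset\Lambda$ of finite index acts on $\mathbb S$ by $y(j,\alpha)=(j,\alpha+jy)$. It acts on $(\widetilde X,\cO(1))$ through a homomorphism $c^t:Y\to B$ and isomorphisms
\[
\psi(y,\xi):T_{c^t(y)}^*\cM_\xi\longrightarrow\cM_{y\xi}
\]
that are multiplicative in $\xi$. The quotient is $(X,\cL)$.

Call a function on $\Lambda_{\mathbf R}$ \emph{$\Lambda$-quasiperiodic} if it is the sum of a quadratic function and a $\Lambda$-periodic one, and similarly for $Y$. We extend such functions homogeneously to $\mathbb S$. Let $PA$ be the lattice of integral, $\sP$-piecewise affine, $\Lambda$-quasiperiodic functions modulo affine functions. Let $P\subset PA^*$ be the monoid of functionals that are nonnegative on convex functions. The bending parameter along a wall $\rho$ of $\sP$ is a nonzero element $p_\rho\in P$. Let $\varphi_\sP$ be an integral $P^\gp$-valued piecewise affine function with these bending parameters. The log structure on $\spec k$ is $k^*\oplus P$. The one on $X$ is defined by the graded monoid
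\[
\mathbb S_\sP=\{(\xi,p):\xi\in\mathbb S,\ p\in\varphi_\sP(\xi)+P\},
\]
where $(\xi,\varphi_\sP(\xi))$ maps to a local generator of $\cM_\xi$ and the other elements map to zero.

\subsection{Forgetting the Log Structure}\label{2.2}

\begin{lemma}\label{faithful}
For a geometric point of $\Tbar_{g,d}$, the group scheme of automorphisms that act trivially on the underlying family is trivial.
\end{lemma}
\begin{proof}
It suffices to consider its points over $k'=k[\epsilon]/(\epsilon^2)$. Such a point consists of compatible automorphisms $\gamma_0$ and $\gamma$ of the log structures of $\spec k'$ and $X_{k'}$.

Near the generic point of the double locus attached to a wall $\rho$, the scheme is smooth over $\{x_+x_-=0\}$. Its log structure is generated over $P$ by lifts $m_\pm$ of $x_\pm$, with $m_+m_-=p_\rho$ in multiplicative notation. The only lifts of $x_\pm$ are the elements $u_\pm m_\pm$ with $u_\pm\equiv1\pmod{x_\mp}$. Hence $\gamma_0(p_\rho)=u_+u_-p_\rho$. The unit $u_+u_-$ therefore lies in $k'$. It is congruent to $1$ modulo $(x_+,x_-)$, so it equals $1$.

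If an integral function vanishes on one maximal cell and all its bending parameters are divisible by $j$, then it is divisible by $j$. So the bending parameters embed $PA$ as a saturated sublattice, and the $p_\rho$ generate $P^\gp$. Thus $\gamma_0$ is the identity, and so is $\gamma$ on the union $X^\circ$ of the open orbits, where the log structure is pulled back from the base.

It remains to see that a section of the log structure is determined by its restriction to $X^\circ$. This holds for units, as $X$ is reduced. Along the orbit of a cell $\omega$, the characteristic group is the quotient of $\mathbb S_\sP^\gp$ by the span of the graph of $\varphi_\sP$ over $\omega$. The class of $(\xi,p)$ restricts to $p-\varphi_\sigma(\xi)$ on the orbit of a maximal cell $\sigma\supset\omega$, where $\varphi_\sigma$ is the linear extension of $\varphi_\sP|_\sigma$. If all these vanish, then $\xi$ lies in the span of the cone over every wall containing $\omega$, hence in the span of the cone over $\omega$. So the class is zero.
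\end{proof}

\begin{lemma}\label{finite}
Over an algebraically closed field, only finitely many isomorphism classes of objects of $\Tbar_{g,d}$ have a given underlying family.
\end{lemma}
\begin{proof}
Fix one standard construction, and consider a second one with an isomorphic underlying family. The isomorphism identifies $G$, hence $B$ and $\Lambda$. The cover $\widetilde X\to X$ is intrinsic, and so is the $T$-linearization of $\cO(1)$ up to a character (\cite[Sects.~4.3, 5.3]{Ale}, \cite[Sect.~5.3]{Ols}). So the isomorphism lifts to the covers, and it lies over a translation of $B$. Change the presentation of the second object by this character and this translation. Then the two presentations have the same $\sP$, $Y$, $c^t$ and $\cM$, and the isomorphism acts on each $\cM_\xi$ by a scalar $h(\xi)\in k^*$. The function $h$ is multiplicative on each cone, and the two systems $\psi$ differ by
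\[
\kappa_h(y,\xi)=h(y\xi)/h(\xi).
\]
In particular $\kappa_h(y,\cdot)$ is multiplicative on all of $\mathbb S$.

Functions $h$ with these two properties are determined by finitely many of their values, subject to monomial equations. So they are the points of a diagonalizable group of finite type, in which the one-parameter subgroups generate a subgroup of finite index. These have the form $z^h$, where now $h$ is an integral, $\sP$-piecewise affine, $Y$-quasiperiodic function \cite[Appendix A]{Zhu}. It suffices to prove that multiplying $\psi$ by $\kappa_{z^h}$ does not change the isomorphism class in $\Tbar_{g,d}$.

If $h$ is $\Lambda$-quasiperiodic, then $(\xi,p)\mapsto h(\xi)+\langle p-\varphi_\sP(\xi),h\rangle$ is a homomorphism $\mathbb S_\sP\to\Z$. Hence $z^h$ lifts to the log structures and gives the required isomorphism. In general, write $h=q+h_0$ with $q$ quadratic and $h_0$ $Y$-periodic. Since $\sP$ is $\Lambda$-invariant, the function
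\[
\bar h=\sum_{x\in\Lambda/Y}\big(q+h_0(\cdot+x)\big)
\]
is rational and $\sP$-piecewise affine, and it is $\Lambda$-quasiperiodic. Choose $j>0$ with $j\bar h$ integral, and $z'$ with $z'^{\,j[\Lambda:Y]}=z$. Then $\kappa_{z^h}=\kappa_{z'^{\,j\bar h}}$, and we are in the previous case.
\end{proof}

\subsection{One-parameter Families}\label{2.3}
Let $\oo$ be a complete DVR with algebraically closed residue field $k$, fraction field $F$ and valuation $v$. Every DVR has an extension of this kind. We pass to finite extensions of $\oo$ without comment, and write $\bar\oo$ for the valuation ring of $\bar F$. Let $(X,A,L)$ be a polarized abelian torsor over $F$. A \emph{model} is a family over $\oo$ with this generic fiber.

We recall the uniformization of \cite[Chaps.~II, III]{FC} and \cite{BL}. Let $G$ be the semiabelian model of $A$, and $\widetilde G$ its Raynaud extension, with abelian part $B$ and character lattice $\Lambda$. After choosing a point of $X$, we have $X(\bar F)=\widetilde G(\bar F)/Y$. The polarization embeds $Y$ in $\Lambda$, and the valuations of the periods give a rational inner product on $\Lambda_\Q$. The valuations of the characters give a surjection $\trop:\widetilde G(\bar F)\to\Lambda_\Q^*=\Lambda_\Q$.

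The pull-back of $L$ to $\widetilde G$ comes from an ample sheaf $\cM$ on $B$. A section $\vartheta$ of $L$ has Fourier coefficients $\vartheta_\alpha\in H^0(B,\cM\otimes\cO_\alpha)\otimes F$. Those indexed by representatives of $\Lambda/Y$ are arbitrary and determine the others. There is a $\mu\in\Lambda_\Q$ such that
\[
w_\alpha(\vartheta)=v(\vartheta_\alpha)-\tfrac12|\alpha-\mu|^2
\]
depends only on $\alpha$ modulo $Y$.

Put $t=\mu-\trop$ on $X(\bar F)$ and $t=-\trop$ on $A(\bar F)$. These are surjections onto $\Lambda_\Q/Y$, with $t(x+a)=t(x)+t(a)$. The kernel of the second is $G(\bar\oo)$. The polarization induces the projection $\Lambda_\Q/Y\to\Lambda_\Q/\Lambda$, and it maps $G(\bar\oo)$ onto $G^t(\bar\oo)$. So in every characteristic
\begin{equation}\label{tK}
t\big(K(L)(\bar F)\big)=\Lambda/Y,\qquad t\big(K(L^2)(\bar F)\big)=\tfrac12\Lambda/Y.
\end{equation}

We write metrics additively, as valuations on the fibers of a line bundle. The model $\cM$ gives such a valuation $\nu_\cM$, and
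\[
\nu=\nu_\cM+\tfrac12|\trop|^2-\langle\mu,\trop\rangle
\]
descends to N\'eron's canonical metric on $L$ (see \cite{Gub}). In particular, an automorphism of $L^j$ that covers a translation or an inversion of $X$ changes $\nu$ by a constant.

Let $(\cX,G,\cL)$ be a model. By Theorem~\ref{alexeev} it has a stable section $\vartheta$ and is the stable limit of the corresponding pair. By \cite{AN} and \cite[Sect.~5.7]{Ale}, this limit is obtained as follows. Let $\varphi$ be the largest convex function with $\varphi(\alpha)\leqslant v(\vartheta_\alpha)$. Form the graded algebra of the sections of the sheaves $\cM^j\otimes\cO_\alpha$ of valuation at least $j\varphi(\alpha/j)$, take its $\proj$, and divide by $Y$. Put
\[
w(\alpha)=\varphi(\alpha)-\tfrac12|\alpha-\mu|^2,\qquad
b(x)=\min_{\alpha\in\Lambda}\big(w(\alpha)+\tfrac12|\alpha-t(x)|^2\big).
\]
A point $x$ lies in the affine chart of a vertex $\alpha$ exactly when $\alpha$ attains this minimum. The charts give the following dictionary.
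\begin{itemize}
\item[1)] The function $w$ on $\Lambda/Y$, up to a constant, determines the model. The lattice $V$ consists of the sections $\vartheta'$ with $w_\alpha(\vartheta')\geqslant w(\alpha)$ for all $\alpha$.
\item[2)] The valuation on $L^j$ defined by $\cL^j$ is $\nu_\cX=\nu-jb$. As the special fiber is reduced, a section of $L^j$ extends to $\cX$ if and only if $\nu_\cX\geqslant0$ on all its values.
\item[3)] A point $x$ specializes into a closed orbit if and only if the minimum is attained by a single $\alpha$. This orbit $O_\alpha$ is a torsor under $B_k$.
\item[4)] If $w$ is constant, the closed orbits are indexed by $\Lambda/Y$, and restriction is an isomorphism $V\otimes k\cong\bigoplus_\alpha H^0(O_\alpha,\cL)$.
\end{itemize}
Note also that $b$ takes its smallest value exactly at the points $x$ for which $t(x)$ is an element of $\Lambda/Y$ where $w$ is smallest.

\begin{lemma}\label{dvr}
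For a model the following are equivalent.
\begin{itemize}
\item[i)] It is canonical after a finite extension.
\item[ii)] The group $K(L)(\bar F)$ acts on $|L|$ through $\PGL(V)(\bar\oo)$.
\item[iii)] The function $w$ is constant.
\end{itemize}
\end{lemma}
\begin{proof}
The finiteness of $K$ in Theorem~\ref{olsson} shows that i) implies ii).

Assume ii). Since a stable section vanishes on no orbit, 2) gives
\[
b(x)=\min\{\nu(\vartheta(x+a)):\vartheta\in V\otimes\bar\oo,\ a\in G(\bar\oo)\}.
\]
An element of $K(L)(\bar F)$ has a lift to $L$ that preserves $V\otimes\bar\oo$. This lift changes $\nu$ by a constant, so the translation changes $b$ by a constant and preserves the set where $b$ is smallest. By \eqref{tK}, the set where $w$ is smallest is invariant under $\Lambda/Y$. This is iii).

Assume iii). Since $\sM$ is proper, a canonical model exists after a finite extension. Its function $w$ is constant by the above, so it is the given model by 1).
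\end{proof}

\subsection{The Theta Group Criterion}\label{2.4}
Let $S$ be normal, integral and Noetherian, and let $(\cX,G,\cL)$ be a family over $S$ with abelian generic fiber. The finite $\eta$-scheme $K(\cL_\eta)$ maps to the affine $S$-scheme $\PGL(V)$.

\begin{definition}
The family is \emph{theta integral} if, over every affine open subset of $S$, the pull-back to $K(\cL_\eta)$ of every regular function on $\PGL(V)$ has a characteristic polynomial with regular coefficients.
\end{definition}

This says that certain rational functions on $S$ are regular. So it is preserved by dominant base change and can be tested in codimension one. Over a DVR it can be tested after any extension of the DVR, and it is condition ii) of Lemma~\ref{dvr}.

\begin{theorem}\label{criterion}
A theta integral family is canonical. Its structure as an object of $\Tbar_{g,d}(S)$ is unique up to a unique isomorphism.
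\end{theorem}
\begin{proof}
Let $\sY$ be the stack over $S$ of log structures that make the pull-back of the family an object of $\Tbar_{g,d}$. We must show that it has a unique section. This is \'etale local on $S$, so we may assume that the family has a stable divisor in $|\cL|$. Let $\mathscr U$ be the open substack of stable divisors in the bundle $|\cL|$ over $\sM$. Then
\[
\sY=S\times_{\AP_{g,d}}\mathscr U .
\]
By Theorems~\ref{alexeev} and~\ref{olsson}, $\sY$ is separated and of finite type over $S$. By Lemma~\ref{faithful} it is an algebraic space. Its generic fiber is $\eta$, which gives the uniqueness.

Let $\sY'$ be the reduced closure of $\eta$ in $\sY$. By Lemma~\ref{dvr}, every DVR of the function field with a center on $S$ lifts to $\sY'$ after an extension. By the valuative criterion, $\sY'\to S$ is proper.

Let $C$ be a smooth projective connected curve mapping to a geometric fiber $\sY_s$. By Lemma~\ref{finite}, the image of $C$ in the coarse space of $\sM$ is finite, hence a single point $x$. As the diagonal of $\sM$ is finite, after replacing $C$ by a finite cover we may assume that $C\to\sM$ is the constant morphism $x$. The map to $\sY_s$ is then given by a family of isomorphisms between the polarized varieties $\cX_x$ and $\cX_s$. (These determine the isomorphisms of the groups, which act faithfully.) Isomorphisms of polarized varieties form an affine scheme, so the family is constant. Hence $C\to\sY_s$ is constant.

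Thus $\sY'\to S$ is finite and birational. Since $S$ is normal, it is an isomorphism.
\end{proof}

\section{Construction of the Divisor}\label{3}
\subsection{Theta Determinants}\label{3.1}
Fix distinct primes $\ell_1,\ell_2$ with $\ell_i^2>2\cdot3^g\,g!\,d$, and put
\[
n=2d^2\ell_1\ell_2,\quad e=2n^2,\quad m=2n+3,\quad r=n^{2g(d+1)},\quad N_0=e\cdot r!.
\]
Let $(\cX,A,\cL)$ be a polarized abelian torsor over an arbitrary scheme $S$.

A point $x$ of $\cX$ is \emph{symmetric} if the inversion $\iota_x$ about $x$ preserves $\cL$ locally on the base. The map $\cX\to A^t$, $x\mapsto\iota_x^*\cL\otimes\cL^{-1}$, is equivariant for $-2\lambda$. So the symmetric points form a torsor under $K(\cL^2)\subset A[n]$. Let $\Xi\subset\cX$ be the $A[n]$-torsor that contains them.

The sheaf $\cL^e$ has a canonical $A[n]$-linearization. Indeed, a point $a$ of $A[n]$ lifts locally to an automorphism $\gamma$ of $\cL^n$. Commutators of such lifts are $n$-th roots of unity, so $\gamma\mapsto\gamma^{2n}$ is a homomorphism to $\mathbb G_m$. The automorphism $\gamma^{\otimes2n}/\gamma^{2n}$ of $\cL^e$ therefore depends only on $a$, and is multiplicative in $a$. In particular $\cL^e|_\Xi$ descends to a line bundle $\cE$ on $S=\Xi/A[n]$.

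Locally on $S$, choose a generator of $\cE$ and a basis $\vartheta^1,\ldots,\vartheta^d$ of $V$. Put
\[
D(x_1,\ldots,x_d)=\det\big(\vartheta^i(x_j)\big).
\]
For a point $z=(z_0,\ldots,z_d)$ of $\Xi^{d+1}$ define sections of $\cL^e$ by
\begin{equation}\label{sz}
\theta_z(x)=D(x,z_2,\ldots,z_d)^e,\qquad
s_z(x)=\theta_z(z_0)^m\,\theta_z(z_1)^m\,\theta_z(x+z_1-z_0).
\end{equation}
Here values at points of $\Xi$ are turned into scalars by the generator of $\cE$, and the translation by $z_1-z_0\in A[n]$ uses the linearization.

The $s_z$ together form a section on $\cX\times_S\Xi^{d+1}$, which is finite and locally free of rank $r$ over $\cX$. Its characteristic polynomial has coefficients $\sigma_j\in H^0(\cX,\cL^{ej})$, $1\leqslant j\leqslant r$. Put
\[
f_j=\sigma_j^{\,r!/j}\in H^0(\cX,\cL^{N_0}),\qquad f=(f_1,\ldots,f_r).
\]
Changing the local choices multiplies all $s_z$ by a common unit of $\cO_S$. So $f$ is well defined up to such a unit. It commutes with base change and with isomorphisms.

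For an algebraically closed field $k$, let $\Sigma(k)\subset\PP^{r-1}(k)$ be the set of points $(\sigma_j^{\,r!/j})_j$, where the $\sigma_j$ are the coefficients of a monic polynomial of degree $r$ whose roots lie in $\mu_n(k)\cup\{0\}$ and are not all zero. It is a finite set.

\subsection{Behavior at the Boundary}\label{3.2}

\begin{lemma}\label{torsion}
Let $B$ be an abelian variety of dimension at most $g$ over an algebraically closed field, and let $\cM$ be ample with $h^0(\cM)\leqslant d$. Let $\ell\in\{\ell_1,\ell_2\}$ be different from the characteristic. Then an effective divisor $\Delta$ numerically equivalent to $\cM$ or $\cM^2$ contains no coset of $B[\ell]$.
\end{lemma}
\begin{proof}
Let $h=\dim B$; we may assume $h>0$. Suppose, after a translation, that $\Delta\supset B[\ell]$. The sheaf $\cM^3$ is very ample, so the pull-backs under $[\ell]$ of its divisors through $0$ have base locus $B[\ell]$. Hence $h-1$ general ones cut $\Delta$ in a finite set containing $B[\ell]$. This gives $\ell^{2h}\leqslant2\,(3\ell^2)^{h-1}h!\,d$, contrary to the choice of $\ell$.
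\end{proof}

Let $(\cX,G,\cL)$ be a canonical model over $\oo$, as in Sect.~\ref{2.3}. Subtracting the constant $w$ from $\nu$ and from $b$, we have
\[
b(x)=\tfrac12\dist(t(x),\Lambda)^2 .
\]
Call $z\in\Xi(\bar F)$ \emph{central} if $b(z)=0$. For $\alpha\in\Lambda/Y$ let $\Xi_\alpha$ be the set of $z\in\Xi(\bar F)$ with $t(z)=\alpha$. Its points specialize into $O_\alpha$.

\begin{lemma}\label{symmetric}
The map $t$ sends the set of symmetric points onto $\frac12\Lambda/Y$. In particular every $\Xi_\alpha$ contains a symmetric point.
\end{lemma}
\begin{proof}
The inversion about a symmetric point $z$ is an automorphism of the generic fiber as an object of $\sM$. It extends to the model because the diagonal of $\sM$ is finite. So it changes $b$ by a constant and preserves the set $b=0$. Hence $2t(z)\in\Lambda/Y$. Now apply \eqref{tK}.
\end{proof}

\begin{proposition}\label{estimate}
Compute $f$ with a basis of the lattice $V$ and with the generator of $\cE$ given by a generator of $\cL^e$ at a central point. Then the $f_j$ extend to sections of $\cL^{N_0}$ on $\cX$. They have no common zero on any closed orbit of the special fiber, and they map every orbit of dimension zero into $\Sigma(k)$.
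\end{proposition}
\begin{proof}
The roots of the characteristic polynomial are the $s_z$ for $z\in\Xi(\bar F)^{d+1}$, with multiplicities. So it suffices to study these sections.

The finite group $A[n](\bar F)$ acts on $L^e$ and changes $\nu$ by constants, so it preserves $\nu$. This has two consequences. The generator of $\cE$ has $\nu=0$ at every point of $\Xi$. And the action of $G[n](\bar\oo)$, which preserves $b$, extends to $\cL^e$ on $\cX$.

\emph{Step 1: there are no poles.} We have $\nu(D(x_1,\ldots,x_d))\geqslant\sum b(x_j)$. With $a=z_1-z_0$, formula \eqref{sz} gives
\begin{equation}\label{lower}
\tfrac1e\,\nu(s_z(x))\geqslant m\,b(z_0)+m\,b(z_1)+b(x+a)+\sum_{j\geqslant2}b(z_j).
\end{equation}
Let $u$ and $y$ be shortest representatives of $t(a)$ and $t(x+a)$ modulo $\Lambda$. By the triangle inequality, $|u|^2\leqslant4(b(z_0)+b(z_1))$. Since $nu\in\Lambda$, we have $|y+nu|\geqslant|y|$, that is, $-2\langle y,u\rangle\leqslant n|u|^2$. Therefore
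\[
b(x)\leqslant\tfrac12|y-u|^2\leqslant\tfrac12|y|^2+\tfrac{n+1}2|u|^2
\leqslant b(x+a)+(2n+2)\big(b(z_0)+b(z_1)\big).
\]
As $m=2n+3$, inequality \eqref{lower} yields
\[
\nu_\cX(s_z(x))\geqslant e\sum_{j=0}^d b(z_j).
\]
So $s_z$ extends to $\cX$, and it vanishes on the special fiber unless all $z_j$ are central.

\emph{Step 2: there is no common zero on $O_\alpha$.} Let $\ell\in\{\ell_1,\ell_2\}$ be invertible in $k$. The group $G[\ell](\oo)$ preserves each $\Xi_\beta$ and maps onto $B_k[\ell]$. So the image of $\Xi_\beta$ in $O_\beta$ contains a coset of $B_k[\ell]$. By Lemma~\ref{torsion} and 4), the evaluations at central points span the dual of $V\otimes k$. Choose $d$ central points whose evaluations form a basis. One of them lies in $\Xi_\alpha$. Call it $z_0$, and call the others $z_2,\ldots,z_d$. The reduction $\bar\vartheta$ of $D(\cdot,z_2,\ldots,z_d)$ does not vanish at the specialization $\bar z_0\in O_\alpha$.

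Let $x\in O_\alpha$. Then $a\mapsto\bar\vartheta(\bar z_0+a)\,\bar\vartheta(x+a)$ is a nonzero section of a line bundle on $B_k$ numerically equivalent to $\cM^2$. By Lemma~\ref{torsion}, it is nonzero at the image of some $a\in G[\ell](\oo)$. For $z_1=z_0+a$, all three factors of $s_z(x)$ are nonzero.

\emph{Step 3: orbits of dimension zero.} These occur only if $B=0$, and then $d=[\Lambda:Y]$. Take a basis of $V$ that reduces to generators $\bar\vartheta^\beta$ of the lines $\cL|_{O_\beta}$. For $z\in\Xi_\beta$, the generator of $\cE$ gives a generator of $\cL^e$ at $z$, which reduces to a generator $\epsilon_\beta$ of $\cL^e|_{O_\beta}$. Two points of $\Xi_\beta$ differ by an element of $G[n](\bar\oo)$, and this group acts on the line $\cL^e|_{O_\beta}$ through $\mu_n$. So $\epsilon_\beta$ is independent of $z$ up to $\mu_n$.

Suppose that $s_z$ is nonzero at $O_\alpha$. Then all $z_j$ are central, $t(z_0)=t(z_1)=\alpha$, and $t(z_2),\ldots,t(z_d)$ are the remaining elements of $\Lambda/Y$. Each determinant in \eqref{sz} has a single nonzero term, whose sign disappears because $e$ is even. Up to $\mu_n$, the value of $s_z$ is therefore
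\[
\Big(\prod_\beta(\bar\vartheta^\beta)^e/\epsilon_\beta\Big)^{2m+1}\epsilon_\alpha ,
\]
which does not depend on $z$. Hence $f(O_\alpha)\in\Sigma(k)$.
\end{proof}

Applied to a constant family over $k[[\varpi]]$, the proposition shows that the $f_j$ have no common zero on any polarized abelian torsor.

\begin{proposition}\label{extension}
Let $(\cX,G,\cL)$ be a canonical family with abelian generic fiber over a normal integral Noetherian scheme $S$. The line spanned by $f_\eta$ extends uniquely to a line subbundle of $(\pi_*\cL^{N_0})^{\oplus r}$. On every geometric fiber, the resulting sections have no common zero on the closed orbits, and they map the orbits of dimension zero into $\Sigma$.
\end{proposition}
\begin{proof}
We have to extend a rational section of a projective bundle. Locally the family is pulled back, along a dominant morphism, from a canonical family over a normal scheme of finite type over $\Z$. So we may assume that $S$ is such a scheme. We may also replace $S$ by its normalization in a finite field extension. Indeed, if the section extends there, then the closure of its graph is finite and birational over $S$, hence a section. So assume that all geometric points of $\Xi_\eta$ are rational.

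Let $s\neq\eta$ be a point of $S$, and choose a DVR of the function field dominating $\cO_{S,s}$. By Lemma~\ref{symmetric} there is a symmetric point $z$ that is central for this DVR. The inversion about $z$ extends over $S$, since $S$ is normal and the diagonal of $\sM$ is finite. It covers $-1$ on $G$, so it has finitely many fixed points on each orbit. Its fixed locus is thus finite over $S$, and $z$ extends to a section of $\cX\to S$. The point $z(s)$ lies on a closed orbit.

We claim that $z$ is central for \emph{every} DVR dominating $\cO_{S,s}$. By 3), a representative of $t(z)$ has a unique nearest lattice point $\alpha$. By Lemma~\ref{symmetric}, $2t(z)-\alpha$ is also a nearest lattice point. So $t(z)=\alpha$, as claimed.

Now compute $f$ with a basis of $V$ near $s$ and a generator of $z^*\cL^e$ near $s$. By Proposition~\ref{estimate}, the coordinates of the $f_j$ in a basis of $\pi_*\cL^{N_0}$ lie in every DVR dominating $\cO_{S,s}$. Hence they lie in $\cO_{S,s}$. The same proposition gives the assertions about the fiber at $s$, and in particular shows that $f$ does not vanish there.
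\end{proof}

\subsection{The Choice of an Equation}\label{3.3}

\begin{theorem}\label{divisor}
There is a form $\Psi\in\Z[T_1,\ldots,T_r]$ of positive degree such that $\Psi(f)$ is stable on every family as in Proposition~\ref{extension}.
\end{theorem}
\begin{proof}
Let $W$ be the normalization of a smooth affine atlas of $\Tbar_{g,d}$. Proposition~\ref{extension} applies to each of its components. Let $c=\dim\cX_W$, and let $\mathbf A$ be the affine space over $\Z$ of forms of degree $c$ in $r$ variables, of relative dimension $M$. Consider
\[
I=\{(x,\Psi)\in\cX_W\times\mathbf A:\ \Psi(f)\text{ vanishes on the orbit of }x\}.
\]
This set is closed, because the action of the smooth group $G$ is an open map.

We claim that the image of $I$ is dense in no geometric fiber $\mathbf A_k$. Let $\mathbf A_k^\circ$ be the dense open set of forms that vanish at no point of $\Sigma(k)$. For $x\in\cX_W(k)$ choose a closed orbit $O$ in the closure of the orbit of $x$. If $\dim O=0$, the fiber $I_x$ does not meet $\mathbf A_k^\circ$. If $\dim O>0$, then $f:O\to\PP^{r-1}$ is a finite morphism, since $\cL$ is ample. Its image contains $c+1$ distinct points, and these impose independent conditions on forms of degree $c$. So $\dim I_x\leqslant M-c-1$. The part of $I_k$ over $\mathbf A_k^\circ$ thus has dimension at most $M-1$, which proves the claim.

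The image of $I$ is constructible. By the claim, each irreducible component of its closure is either a proper subset of one fiber, or is flat over $\Z$ of relative dimension less than $M$. The complement $U\subset\mathbf A$ of the closure therefore surjects onto $\spec\Z$. An open subscheme of an affine space with this property has a point in the ring of integers of some number field \cite{Rum}, \cite{MB89}. Take such a point in a Galois number field, and let $\Psi$ be the product of its conjugates. Each conjugate is a point of $U$, and orbits are irreducible. So $\Psi(f)$ is stable over $W$.

Finally, let $s$ be a point of a base $S$ as in Proposition~\ref{extension}. If the fiber at $s$ is abelian, it occurs over $W$, with the same $f$. Otherwise choose a DVR of the function field dominating $\cO_{S,s}$. After an extension it maps to $W$. By the uniqueness of the extension of $f$ over the DVR, the fiber at $s$ again occurs over $W$ with the same $f$.
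\end{proof}

\begin{definition}
Fix such a form $\Psi$ and put $N=N_0\deg\Psi$. The divisor $R\in|\cL^N|$ on a polarized abelian torsor is the zero scheme of $\Psi(f)$.
\end{definition}

By Theorem~\ref{divisor}, applied over a field, $\Psi(f)$ is nonzero on every fiber. So $R$ is a relative Cartier divisor over any base. It commutes with base change and isomorphisms, and it is unchanged if $\cL$ is twisted by a line bundle from the base.

\section{The Stable Pairs}\label{4}
\subsection{The Main Theorem}\label{4.1}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition a) implies b) by Theorem~\ref{olsson}, and it implies c) by Theorem~\ref{divisor}. Each of b), c) implies d).

Assume d). By Theorem~\ref{criterion} it suffices to show that the family is theta integral, and this can be tested in codimension one. So let $S=\spec\oo$ be as in Sect.~\ref{2.3}. If b) holds, the morphism $K(\cL_\eta)\to\PGL(V)$ extends to a finite flat $\oo$-scheme, and the characteristic polynomials are integral.

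If c) holds, let $(\cX',G,\cL')$ be the canonical model. By Theorem~\ref{divisor}, $R_\eta$ extends to a stable divisor on it. By the uniqueness of stable limits, the identity of the generic fiber extends to an isomorphism $(\cX,R)\cong(\cX',R')$, and so $\cL^N\cong\cL'^N$. Hence the functions $b$ of the two models differ by a constant, and they are smallest on the same set. So $w$ is constant for $\cX$, and Lemma~\ref{dvr} applies.
\end{proof}

\begin{remark}\label{balanced}
In the setting of \cite[Theorem 1.3]{Zhu}, each of the two conditions alone implies that the family is canonical. For the extension of the finite theta group with its action, this is b). Suppose instead that a balanced section $\vartheta$ is stable. By \cite[Sect.~4.2]{Zhu}, $\vartheta$ has one term in each Fourier summand, and these terms are translates of one another by elements of finite order of the theta group. Over a DVR dominating the local base, such elements preserve the lattice of the canonical model. So $w_\alpha(\vartheta)$ is independent of $\alpha$, and $w$ is constant. The family is thus theta integral over every dominating DVR, hence over the base, and Theorem~\ref{criterion} applies.
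\end{remark}

\subsection{The Compactification}\label{4.2}
Let $\Stab(R)\subset A$ be the group of translations that preserve $R$. It is finite and contains $K(\cL)$.

\begin{lemma}\label{stabilizer}
We have $\Stab(R)=K(\cL)$ over a dense open substack of $\sM_\Q$.
\end{lemma}
\begin{proof}
In characteristic zero both groups are finite and unramified, and $K(\cL)$ is \'etale. So equality is an open condition, and it suffices to give one example for each polarization type $(\delta_1,\ldots,\delta_g)$.

Let $E$ be an elliptic curve over $\C(j)$ with invariant $j$. Take $E^g$ with the product of the sheaves $\cO(\delta_i[0])$, so that $\lambda=\operatorname{diag}(\delta_i)$. At $j=\infty$, the Tate uniformization gives a subgroup $\mu_\infty$ of the torsion group $E_{\mathrm{tors}}\cong(\Q/\Z)^2$.

Let $a\in\Stab(R)$. Translation by $a$ extends to the stable limit at $j=\infty$, which is the canonical model, and it lifts to $\cL^N=\cO(R)$. So it changes $b$ by a constant, and $t(a)\in\Lambda/Y$. By \eqref{tK}, $a\in K(\cL)+\mu_\infty^g$. Thus $\lambda(\Stab(R))$ is a Galois invariant subgroup of $\mu_\infty^g$. Up to sign, the Galois group of $\C(j)$ acts on $E_{\mathrm{tors}}$ through all of $\mathrm{SL}_2(\widehat\Z)$, so some element takes $\mu_\infty$ to a complement of $\mu_\infty$. Hence $\lambda(\Stab(R))=0$.
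\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
By Theorem~\ref{divisor}, $R$ extends uniquely to a stable divisor over the smooth charts of $\sM^\nu$. This defines $\Phi$. It is proper by Theorems~\ref{alexeev} and~\ref{olsson}. An automorphism of $\cL$ over the identity of $\cX$ is a scalar, so $\Phi$ is representable by Lemma~\ref{faithful}.

Let $C$ be a smooth projective connected curve mapping to a geometric fiber of $\Phi$. Along $C$, the variety $X$, the group action and the class of $\cL^N$ are constant. The kernel of multiplication by $N$ on the Picard scheme of $X$ has affine components, so the class of $\cL$ is constant too. By Lemma~\ref{finite}, $C$ maps to a single point of $\sM$. The fiber of $\Phi$ is finite over the corresponding geometric fiber of $\sM$, because the diagonal of $\AP_{g,dN^g}$ is finite. So the map from $C$ is constant. Therefore $\Phi$ is finite.

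All generic points of $\sM$ have characteristic zero \cite{NO}. Let $(X,A,L)$ be a geometric point of the open substack of Lemma~\ref{stabilizer}, and let $\gamma:(X,A,R)\to(X',A',R')$ be an isomorphism onto the pair attached to $(X',A',L')$. It identifies the polarizations $N\lambda$ and $N\lambda'$, hence $\lambda$ and $\lambda'$. So there is a translation $T_a$ such that $\gamma\circ T_a$ identifies $L$ and $L'$. Then $\gamma\circ T_a$ also identifies $R$ and $R'$. Hence $a\in\Stab(R)=K(L)$, and $\gamma$ itself identifies $L$ and $L'$. The fiber of $\Phi$ through our point is therefore a single point. In characteristic zero, this means that $\Phi$ is birational onto its image.
\end{proof}

\subsection{The Linear System of the Polarization}\label{4.3}

\begin{proof}[Proof of Theorem~\ref{third}]
Suppose that $\sZ\subset|\cL|$ is such a substack. We show that $\sZ$ contains a constant multisection in characteristic zero, and that the closure of this multisection has an infinite fiber in characteristic $2$.

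\emph{Step 1: characteristic zero.} The only polarization type is $(1,\ldots,1,2)$. The stack $\sM_\C$ is normal and irreducible. Its coarse space $\overline{\mathcal A}$ is a toroidal compactification of $\mathcal A=\Gamma\backslash\mathfrak S_g$, where $\Gamma$ is commensurable with $\mathrm{Sp}_{2g}(\Z)$ \cite[Sect.~3.3]{Zhu}.

The \'etale group $K$ acts on the $\PP^1$-bundle $|\cL|$ as the Klein four group $\{u\mapsto\pm u^{\pm1}\}$. This holds on the boundary too, since an involution cannot specialize to the identity in characteristic zero. The normalizer of this group in $\PGL_2$ is $S_4$. So the bundle has structure group $S_4$, and there is a morphism
\[
\phi:|\cL|_\C\to\PP^1/S_4\cong\PP^1 .
\]
The monodromy group is all of $S_4$. It contains $K$, which acts by automorphisms of the objects. It maps onto $\operatorname{Aut}(K)=S_3$, as one sees on products with an elliptic curve of degree $2$. Hence the fibers of $\phi$ are irreducible.

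Let $Z$ be the normalized coarse space of a component of $\sZ_\C$ that dominates $\sM_\C$, and let $j$ be its degree over $\overline{\mathcal A}$. The values of $\phi$ on the fibers of $Z\to\overline{\mathcal A}$ define a morphism $h:\overline{\mathcal A}\to\Sym^j\PP^1=\PP^j$. We claim that $h$ is constant.

The boundary of the Satake compactification in genus $g'$ has codimension $g'$. Since $g-1\geqslant2$, there is a nonisotrivial family of principally polarized abelian torsors of dimension $g-1$ over a smooth complete curve $C$. Take also a canonical family of dimension $1$ and degree $2$ over a smooth complete curve $C'$, with smooth generic fiber and a singular fiber at a point $\infty$. By Theorem~\ref{main} b), the product family over $C\times C'$ is canonical.

Over $C\times\{\infty\}$ the bundle $|\cL|$ is constant, and its stable locus is $C\times\mathbb G_m$. The part of $\sZ$ over this curve is complete, so its image in $\mathbb G_m$ is finite. Thus $h$ is constant on $C\times\{\infty\}$. It follows that $h^*\cO(1)$ has degree zero on the complete curves $C\times\{c'\}$, which map nontrivially into $\mathcal A$ for general $c'$.

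For $g\geqslant3$, Borel's stability theorem \cite[Theorem 2]{Tsh} gives $H^2(\Gamma',\Q)=\Q$ for every subgroup $\Gamma'$ of finite index in $\mathrm{Sp}_{2g}(\Z)$. So $H^2(\mathcal A,\Q)$ is spanned by an ample class, and the class of $h^*\cO(1)$ in it is zero. Hence $h$ contracts every complete curve in $\mathcal A$. Any two points of $\mathcal A$ lie on a connected complete curve, again by the codimension of the Satake boundary. This proves the claim.

So our component is a fiber of $\phi$. It is defined over $\overline\Q$. Therefore, over every geometric point of characteristic zero, $\sZ$ contains a full $S_4$-orbit.

\emph{Step 2: ordinary points in characteristic $2$.} Let $(A,L)$ be ordinary of degree $2$ over an algebraically closed field of characteristic $2$. Then $K=\mu_2\times\Z/2\Z$, and the same holds for the canonical lift. Over a finite extension of the Witt ring, the lattice $V$ of this lift has a basis of two eigenvectors for $\mu_2$ that are exchanged by a lift of the generator of $\Z/2\Z$. In the corresponding coordinate $u$, the generic fiber of $K$ acts by $u\mapsto\pm u^{\pm1}$. On the special fiber, $u=1$ is the only fixed point of $\Z/2\Z$.

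The group $S_4$ contains $u\mapsto1/u$ and $u\mapsto(1+u)/(1-u)$. So every orbit contains an integral value $u$, and if this value does not reduce to $1$, then
\[
\frac{1+u}{1-u}=1+\frac{2u}{1-u}
\]
does. Since $\sZ$ is closed, it contains the unique $\Z/2\Z$-invariant divisor at every ordinary point.

\emph{Step 3: a supersingular surface.} Let $E$ be the supersingular elliptic curve over $k=\overline{\mathbf F}_2$. Its endomorphism ring is the Hurwitz order, and $\beta=1+i$ has degree $2$. The positive Hermitian matrix
\[
\begin{pmatrix}2&\beta\\ \bar\beta&2\end{pmatrix}
\]
has determinant $2$, so it defines an ample sheaf $L$ of degree $2$ on $A=E^2$. All entries kill $\alpha_2\subset E$, so $K(L)=\alpha_2\times\alpha_2$. The subgroups $H\cong\alpha_2$ of $K(L)$ are parametrized by $\PP^1(k)$. They have prime order, so $L$ descends to a principal polarization on $B_H=A/H$ \cite[\S23]{Mum}. Let $\Theta_H\in|L|$ be the pull-back of the theta divisor. Its stabilizer is $H$, so these divisors are pairwise distinct.

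For all but finitely many $H$, the surface $B_H\cong B_H^t$ contains only one subgroup isomorphic to $\alpha_2$ \cite{Oor}. Fix such an $H$. The ordinary locus is dense \cite{NO}, so $B_H$ with its theta divisor deforms to an abelian scheme $\mathcal B$ over $k[[\varpi]]$ with ordinary generic fiber. After a finite extension, choose a subgroup $\mu_2$ in the generic fiber of $\mathcal B^t$, and let $\mathcal H$ be its closure. The special fiber of $\mathcal H$ is the unique $\alpha_2$ in $B_H^t$, so it is the kernel of $B_H^t\to A^t$. The dual isogeny
\[
(\mathcal B^t/\mathcal H)^t\longrightarrow\mathcal B
\]
therefore has special fiber $A\to B_H$, and its generic kernel is $\Z/2\Z$. The pull-back of the theta divisor is the $\Z/2\Z$-invariant divisor on the ordinary generic fiber, and it specializes to $\Theta_H$.

Multiply everything by a fixed ordinary principally polarized abelian variety $A'$ of dimension $g-2$. This does not change the pencil $|\cL|$. By Step 2, the fiber of $\sZ$ over $A\times A'$ contains the infinitely many points $\Theta_H$. This contradicts the finiteness of $\sZ$.
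\end{proof}

\end{document}
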